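\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Crit}{Crit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Bohr--Sommerfeld wall-crossing without neck-stretching]
{Bohr--Sommerfeld wall-crossing without neck-stretching\\[0.3cm]
{\footnotesize --One example determines the formula--}}
\author{Claude}
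\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chanda's wall-crossing formula states that a zero-area Bohr--Sommerfeld profile
surgery changes the disk potential of a monotone Lagrangian by the substitution
$z\mapsto zW_\Lambda$. We prove it with ordinary monotone Floer theory, without
holomorphic buildings or stabilizing divisors. We show that the substitution does
not depend on the Lagrangian, and then read it off from a circle bundle. The
original statement needs three further hypotheses, and we show by examples that
it fails without them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A surgery alters a Lagrangian in a small region, yet it changes the count of
holomorphic disks that travel through the whole ambient manifold. A wall-crossing
formula expresses this change as a substitution in the disk potential. The basic
instance compares the Clifford and Chekanov tori \cite{Aur}, which are the two
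Polterovich resolutions \cite{Pol} of an immersed sphere. Further instances appear
in \cite{PT,PW,Cha23}.

Chanda \cite{Cha24} placed these operations in one family. Let $Z\to Y$ be a
prequantization bundle, and let $\Lambda\subset Z$ be a Legendrian that covers a
monotone Lagrangian $L_Y\subset Y$ with degree $k$, as in \cite{DG}. An arc in
$\C^*$ determines a Lagrangian handle $[0,1]\times\Lambda$ in the symplectization
of $Z$. If a Lagrangian $L\subset M$ contains such a handle, moving the arc to the
other side of the origin while preserving area produces a new Lagrangian
$BSP_0(L)$.

There are two main approaches to formulas of this type. Following Seidel
\cite[\S11]{Sei}, Pascaleff and Tonkonog \cite{PT} deduce the equality of two
potentials from the nonvanishing of a local Floer group; see also \cite{Ton}. They
use a Donaldson divisor and an explicit count of strips, carried out for toric
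profiles. For an arbitrary profile, the only argument we know is that of
\cite{Cha24}. It stretches two necks, regularizes the limiting buildings with broken
divisors, classifies the rigid ones, and glues along Reeb chords. We need neither
the explicit count nor these constructions.

\begin{mainthm}[Theorem \ref{main}]
In the setting of \cite[Theorem 3.7]{Cha24}, suppose that Maslov two disks on $L_Y$
have area $1/k$ times the Reeb period, and that the domain bounded by $Z$ in $M$ is
exact. If $k\ge2$, then
\[
W_{BSP_0(L)}(x,z,w)=W_L(x,zW_\Lambda(x),w),
\]
where $W_\Lambda$ is the augmentation polynomial of $\Lambda$. If $k=1$, the same
formula holds with $W_\Lambda$ replaced by a polynomial that also depends on the
domain.
\end{mainthm}

\begin{remark}[Comparison with the original statement]
The area condition, the exactness and the inequality $k\ge2$ are not listed in
\cite[Theorem 3.7]{Cha24}. As printed, that theorem is false, and
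\S\ref{sec:counter} gives a counterexample for each of the three omissions. Its
proof compares $Z$ with $S^{2k-1}\to\bP^{k-1}$, which presupposes the area condition
and $k\ge2$. It also leaves out of its area estimates the curves that enter the
domain bounded by $Z$. All three conditions hold for the disk surgeries, higher
mutations, cone surgeries and exotic tori in $\bP^n$ considered in \cite{Cha24}.
\end{remark}

\subsection{Idea of the proof}
After a perturbation, the Floer complex of $L$ and $BSP_0(L)$ has two generators
$e_\pm$ of degree zero, one at each end of the handle. The low-area part of the
differential sends $e_++e_-$ to $(a_++a_-)y$ for a single generator $y$. When this
coefficient vanishes, Oh's formula for $d^2$ shows that the two potentials agree.
The numbers $a_\pm$ count strips near the handle, so the resulting substitution is
the same for all $L$. We never compute $a_\pm$. We check that they are nonzero, and
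find the substitution by taking $L$ to be a circle bundle over $L_Y$.

\subsection{Credits}
The surgery and the formula are Chanda's. The use of Floer theory of the pair is
due to Seidel and Pascaleff--Tonkonog, whose work is the closest in method.
Isolating the low-area differential goes back to Floer, Oh and Po\'zniak
\cite{Flo,Oh96,Poz}. Lemma \ref{short}(b) is the integrated maximum principle of
Abouzaid--Seidel \cite[Lemma 7.2]{AS}. Disks on circle bundles were described by
Biran--Khanevsky \cite{BK} and Diogo--Tonkonog--Vianna--Wu \cite{DTVW}, and the
latter also found correction terms coming from the filling. We reprove the case we
need, replacing their neck-stretching by Lemma \ref{depth}, an elementary estimate
in the spirit of \cite{HWZ}.

\section{The Bohr--Sommerfeld Profile Surgery}\label{sec:surgery}

\subsection{Preliminaries}
Let $(Y,\omega_Y)$ be a closed, simply connected symplectic manifold. Let
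$\pi_Y:Z\to Y$ be a principal $\R/\Z$-bundle with a connection form $\lambda$ such
that $d\lambda=\pi_Y^*\omega_Y$. We write $R$ for the Reeb field and $R_t$ for its
flow, which has period one. Let $L_Y\subset Y$ be a closed, connected, oriented,
spin, monotone Lagrangian of minimal Maslov number two. As in \cite{Cha24},
monotonicity is a condition on relative $\pi_2$. Our first hypothesis is:
\begin{itemize}
\item[(H1)] Maslov two classes in $\pi_2(Y,L_Y)$ have area $1/k$ for an integer
$k\geq1$. That is, $\mu=2k\,\omega_Y$.
\end{itemize}
The connection is flat over $L_Y$, with holonomy group $\Z/k$. Fix a leaf
$\Lambda$. It is a connected Legendrian and a $k$-fold cover of $L_Y$, with deck
transformation $\tau=R_{1/k}$.

Let $S=(0,\infty)\times Z$ be the symplectization, with Liouville form
$\theta=r\lambda$, and put $s=(\log r)/4\pi k$. Let $P\subset S$ be the part lying
over $L_Y$. The map
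\[
q=\xi+i\eta:P\to\C^*,\qquad
q(r,R_tp)=(\pi k)^{-1/2}e^{2\pi k(s+it)}\qquad(p\in\Lambda)
\]
is a fiber bundle with fiber $\Lambda$ and monodromy $\tau$. We have
$r=\pi k|q|^2$ and
\begin{equation}\label{forms}
\lambda|_P=\frac{d\arg q}{2\pi k},\qquad \theta|_P=q^*\theta_0,\qquad
\theta_0=\tfrac12(\xi\,d\eta-\eta\,d\xi).
\end{equation}
By Stokes' theorem and (H1), a disk $u$ in $S$ with boundary in $P$ satisfies
\begin{equation}\label{wind}
\wind(q\circ\partial u)=k\,\omega_Y(\pi_Yu)=\tfrac12\,\mu(\pi_Yu).
\end{equation}

An almost complex structure on $S$ is \emph{cylindrical} if it sends $\partial_s$ to
$R$ and restricts on $\ker\lambda$ to the lift of a compatible $J_Y$. Then $\pi_Y$ is
holomorphic, and $q$ is a holomorphic covering on each fiber of $P\to L_Y$.

\subsection{Handles}
By \eqref{forms}, an embedded curve $\gamma\subset\C^*$ determines a Lagrangian
$\cL_\gamma=q^{-1}(\gamma)$. If $\gamma$ is an arc, $\cL_\gamma$ is called a
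\emph{handle}.

\begin{lemma}\label{top}
\textup{(a)} The group $\pi_1(Z)$ is finite, and $\pi_1(\Lambda)\to\pi_1(Z)$ is onto.

\textup{(b)} There are a complex volume form $\Omega$ on $S$ and a function
$\alpha:P\to\R$ such that every $\cL_\gamma$ has phase $\alpha+\arg\gamma'$.
\end{lemma}

\begin{proof}
(a) Since $\pi_1(Y)=1$ and $[\omega_Y]\ne0$, the group $\pi_1(Z)$ is finite and
generated by a fiber. By (H1) there is a disk in $(Y,L_Y)$ of area one. The
horizontal lift of its boundary is a loop in $\Lambda$, and this loop differs by one
turn of the fiber from the boundary of a lift of the disk.

(b) We have $TS=\C\partial_s\oplus\pi_Y^*TY$. By (H1), $c_1(Y)$ is a multiple of the
Euler class of $Z$ in the torsion-free group $H^2(Y;\Z)$. Hence $c_1(S)=0$, and we can
choose $\Omega$. Along $P$, identify the vertical summand with $\C$ by $dq$, so that
$T\cL_\gamma=\R\gamma'\oplus TL_Y$. Let $\alpha:P\to\R/2\pi\Z$ be the phase of
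$\R\oplus TL_Y$. We must show that $\alpha$ lifts to $\R$.

By (a), every loop in $P$ has a multiple that bounds a disk $u$ in $S$. Twice the
degree of $\alpha$ on $\partial u$ is the Maslov index of $\R\oplus TL_Y$ along $u$.
The vertical line is spanned by $\bar q\,\partial_s$, so this index is
$-2\wind(q\circ\partial u)+\mu(\pi_Yu)$. It vanishes by \eqref{wind}.
\end{proof}

\begin{lemma}\label{isotopy}
Consider two properly embedded arcs in a disk about $0$ that agree near their ends,
avoid $0$, and have $0$ on the same side. If they have the same integral of
$\theta_0$, their handles are Hamiltonian isotopic through handles, relative to the
ends. The same holds for two simple closed curves.
\end{lemma}

\begin{proof}
The curves cut off equal areas. By the Schoenflies and Moser theorems, they are
related by an area-preserving isotopy that fixes $0$ and a neighborhood of the
boundary of the disk. By \eqref{forms}, the induced Lagrangian isotopy is exact, with
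primitives that vanish near the ends.
\end{proof}

\subsection{The surgery and its normal form}
Let $(M,\omega)$ be a closed symplectic manifold containing a neck
$\{r_-\le r\le r_+\}\subset S$. Let $L\subset M$ be a Lagrangian that meets the neck
in a handle $\cL_\gamma$. Here $\gamma$ passes above the origin and ends on the outer
boundary, along the two halves of the real axis. Let $\wt\gamma$ be an arc in the
same annulus that agrees with $\gamma$ near its ends, passes below the origin, and
satisfies $\int_{\wt\gamma}\theta_0=\int_\gamma\theta_0$. The \emph{zero-area surgery}
is
\[
\wt L=BSP_0(L)=(L\setminus\cL_\gamma)\cup\cL_{\wt\gamma}.
\]
This is the definition in \cite{Cha24}, written in a different radial coordinate.
There $\gamma$ is also required to lie in the closed upper half-plane, which we do
not need.

\begin{assum}\label{ass}
As in \cite[Assumption 3.4]{Cha24}, $L$ is closed, oriented, spin and monotone of
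minimal Maslov number two, $L\setminus\cL_\gamma$ is connected, and $\tau$ is
homotopic to the identity. We also assume (H1) and:
\begin{itemize}
\item[(H2)] The hypersurface $r=r_-$ bounds, on the side away from the neck, a domain
on which $\omega$ is exact.
\end{itemize}
We write $A$ for the area of a Maslov two disk on $L$.
\end{assum}

Since $H^1(Z;\R)=0$, the form $\theta$ extends to a primitive of $\omega$ on this
domain. Let $N$ be its Liouville completion. The Liouville flow embeds all of $S$ in
$N$, and we set $r=0$ on $N\setminus S$. The region $\{r\le r_+\}$ lies in both $N$
and $M$. Since $L$ is connected, it meets this region only in the handle. We may
therefore move the arcs as close to the origin as we like.

For $\rho>0$, choose a smooth function $g(\xi)$ such that:
\begin{itemize}
\item $g>0$ on $(-\rho/2,\rho/2)$, $g=0$ elsewhere, and $|g'|<\rho/2$;
\item its only critical point in this interval is a nondegenerate maximum $\xi_0<0$;
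\item $g$ is even and convex near $\pm\rho/2$.
\end{itemize}

\begin{lemma}\label{normal}
After Hamiltonian isotopies through handles, there is a $\rho$ with $\pi\rho^2<A$
such that $\gamma=\wt\gamma$ outside $D_\rho=\{|q|\le\rho\}$, while inside $D_\rho$
they are the graphs $\eta=-g'(\xi)$ and $\eta=g'(\xi)$ respectively.
\end{lemma}

\begin{proof}
Choose an arc with the same ends as $\gamma$ that cuts off the same area and runs
along the real axis near $0$. For small $\rho$, replace its part in $D_\rho$ by either
graph. This does not change the area, and $g'(0)<0$, so Lemma \ref{isotopy} applies.
\end{proof}

We assume this normal form from now on, and call $N_0=\{r\le\pi k\rho^2\}$ the
\emph{core}. Let $L^\circ$ be $L$ with the copy of $\Lambda$ over $\xi=0$ in the core
removed. It is connected.

By the Legendrian neighborhood theorem, the part of $P$ over either half-plane
$\pm\xi>0$ has a neighborhood in $S$ that embeds in $T^*(\R\times\Lambda)$. Here
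$(\xi,\eta)$ are the coordinates of $T^*\R$, and
\begin{equation}\label{chart}
\theta=d(\xi\eta/2)-\vartheta,
\end{equation}
where $\vartheta$ is the tautological form. In these charts $L$ and $\wt L$ are the
graphs of $-dg$ and $dg$. Translate by $dg$, and extend outside the core by
Weinstein's theorem. This identifies a neighborhood of $L^\circ$ with a fiberwise
convex open subset of $T^*L^\circ$, in which $L$ is the zero section and $\wt L$ is
the graph of $2\,dg$.

\subsection{Monotonicity}
Let $U$ be the union of $S\cap N_0$ with a thin Weinstein neighborhood of
$L\setminus N_0$. Extend $\theta$ to $U$ by cutting off the function $\xi\eta/2$ in
\eqref{chart}. Then $L$ and $\wt L$ are exact in $U$, with primitives
$\xi\eta/2\pm g$ extended by zero.

Extend $\Omega$ to $U$ so that the phase of $L$ remains a real-valued function. Since
both arcs are graphs, $\arg\gamma'$ and $\arg\wt\gamma'$ can both be taken in
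$(-\pi/2,\pi/2)$. By Lemma \ref{top}(b), the phase of $\wt L$ is then real-valued
too. Thus both Lagrangians are graded in $U$.

For a disk $u$ in $M$ with boundary in $U$, let $j(u)\in\Z$ be its first Chern number
relative to $\Omega$.

\begin{lemma}\label{monotone}
Every such disk satisfies $\int_u\omega-\int_{\partial u}\theta=A\,j(u)$. Hence
$\wt L$ is monotone, with the same constant and minimal Maslov number as $L$.
\end{lemma}

\begin{proof}
Both sides are invariant under homotopies that keep the boundary in $U$. For a disk
with boundary on $L$ or on $\wt L$, the left side is its area and $2j$ is its Maslov
index. By Lemma \ref{top}(a) and van Kampen's theorem, $\pi_1(L)$ and $\pi_1(\wt L)$
both surject onto $\pi_1(U)$. So the boundary of $u$ can be moved onto either
Lagrangian, and the identity follows from the monotonicity of $L$.
\end{proof}

\section{Zero-Area Surgery and the Disk Potential}

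\subsection{Background on the disk potential}
Let $L$ be a closed, oriented, spin, monotone Lagrangian with a rank one local
system. The potential $W_L$ is the signed count of Maslov two holomorphic disks whose
boundary passes through a generic point, each weighted by its boundary holonomy. It
can be computed with any compatible almost complex structure for which these disks are
regular, and it is invariant under Hamiltonian isotopy. Changing the spin structure by
$\sigma\in H^1(L;\Z/2)$ multiplies the sign of a disk $u$ by
$(-1)^{\sigma(\partial u)}$. See \cite{Oh93,She} and \cite[Chapter 8]{FOOO}.

Fix a Maslov two class $\beta_0\in\pi_2(Y,L_Y)$, and let $\ell\in H_1(P)$ be the
boundary of a lift of $\beta_0$ to $S$. It has winding number one by \eqref{wind}.
Since $\tau$ acts trivially on homology,
\[
H_1(P)=H_1(\Lambda)\oplus\Z\ell .
\]
For any Maslov two class $\beta$, the boundary of a lift is $\ell+c_\beta$, where
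$c_\beta\in H_1(\Lambda)$ projects to $\partial\beta-\partial\beta_0$. For a character
$x$ of $H_1(\Lambda)$, the \emph{augmentation polynomial} is
\[
W_\Lambda(x)=\sum_{\mu(\beta)=2}n_\beta\,x(c_\beta),
\]
where $n_\beta$ is the count of disks on $L_Y$ in the class $\beta$. This is the lift
of $x^{-\partial\beta_0}W_{L_Y}$ used in \cite{Cha24}. The signs refer to the spin
structure that $L$ induces on $\Lambda$: if it differs by $\sigma$ from the one pulled
back from $L_Y$, we multiply $n_\beta$ by $(-1)^{\sigma(c_\beta)}$.

\subsection{Conventions for homology and spin structures}
Both $L$ and $\wt L$ arise from the complement of the handle by gluing its two
boundary components, and the two gluing maps differ by $\tau$. Hence
\[
H_1(L)=H\oplus\Z\zeta,\qquad H_1(\wt L)=H\oplus\Z\wt\zeta
\]
for the same quotient $H$ of $H_1(L^\circ)$. The loop $\zeta$ crosses the handle once,
from left to right. The loop $\wt\zeta$ agrees with $\zeta$ outside the handle, and its
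path through the new handle is fixed by the condition
\[
\wt\zeta-\zeta=\ell\quad\text{in }H_1(P).
\]
This is the capping path convention of \cite[Convention 3.6]{Cha24}. We write a
character of $H$ as $(x,w)$, where $x$ is its pullback to $H_1(\Lambda)$ and $w$ stands
for the remaining variables. The variable $z$ is the holonomy along $\zeta$ or
$\wt\zeta$.

The map $\tau$ preserves the spin structure pulled back from $L_Y$ and acts trivially
on $H^1(\Lambda;\Z/2)$. So it preserves every spin structure on $\Lambda$. The spin
structure on the complement of the handle therefore extends over $\wt L$ in two ways,
and switching between them replaces $z$ by $-z$.

\subsection{Main theorem}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, there is a Laurent polynomial $F\in\Z[H_1(\Lambda)]$ such
that
\[
W_{BSP_0(L)}(x,z,w)=W_L(x,zF(x),w)
\]
whenever $F(x)\neq0$. Up to sign, $F$ is the potential of the circle bundle over $L_Y$
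in $N$, divided by the holonomy along $\ell$. If $k\ge2$, then $F=W_\Lambda$ for one of
the two spin structures on $BSP_0(L)$, and $F=-W_\Lambda$ for the other.
\end{theorem}

\section{Technical Floer Results}\label{sec:floer}

\subsection{Background on Floer theory}
Let $X$ be a closed symplectic manifold or a Liouville manifold. Let $L_0,L_1\subset X$
be transverse, oriented, spin Lagrangians with rank one local systems $E_0,E_1$. We
assume that each is closed and monotone, with Maslov two disks of area $A$. We also
allow $L_1$ to be exact and conical at infinity, in which case $W_{L_1}=0$.

A \emph{strip from $p$ to $p'$} is a $J_t$-holomorphic map $u:\R\times[0,1]\to X$ with
$u(\cdot,i)\in L_i$, $u(-\infty)=p$ and $u(+\infty)=p'$. For generic $J_t$, the Floer
differential $d$ acts on the sum of the spaces $\operatorname{Hom}(E_{1,p},E_{0,p})$,
tensored with orientation lines. It counts rigid strips, weighted by parallel transport
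and by $\mathsf T^{\,\mathrm{area}}$. We use three standard facts.

\begin{itemize}
\item[(F1)] $d^2=\pm(W_{L_0}-W_{L_1})\,\mathsf T^A$. This is due to Oh \cite{Oh93}. See
\cite{She,RiS} for local systems, signs, Novikov coefficients and noncompact $X$.

\item[(F2)] Let $\Phi$ be a Morse function on a closed spin manifold $L$ that takes the
same value at all its local minima. Give the zero section and the graph of $d\Phi$ in
$T^*L$ the same spin structure and local system. Then the sum of the canonical
generators at the minima is a cocycle.

For small $\Phi$ and a special $J_t$, this follows from Floer's identification with the
Morse complex \cite{Flo}; see \cite{FOOO} for orientations. Rescaling the fibers removes
the smallness condition. A continuation map that changes $J_t$ is the identity in degree
zero, because all generators of that degree have the same action.

\item[(F3)] Suppose that $L_1^\epsilon\to L_1^0$ smoothly as $\epsilon\to0$, and that
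$J_t$ stays close to a fixed structure. Then, for small $\epsilon$, the strips of area
$O(\epsilon)$ for $(L_0,L_1^\epsilon)$ lie in any prescribed neighborhood of
$L_0\cap L_1^0$.

Indeed, by the mean value inequality \cite{RoS}, a strip of small area has uniformly
small derivative. Each of its segments from $L_0$ to $L_1^\epsilon$ then has small
length. For noncompact $X$, the maximum principle keeps all strips in a fixed compact
set.
\end{itemize}

\subsection{A transverse pair}
The intersection $L\cap\wt L$ has two components. One is the copy of $\Lambda$ over
$\xi_0$. The other, which we call $K$, is $L$ minus the part of the core where
$|\xi|<\rho/2$.

Let $h$ be a small Morse function on $\Lambda$ with a single local minimum, where
$h=0$. Choose a function $f$ on $L$ as follows. On the handle
$[-\rho,\rho]\times\Lambda$ in the core, we require
\[
f=0\text{ near }\xi=0,\quad f=h\text{ near }\xi_0,\quad
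f=\tfrac12\xi^2+h\text{ near }\pm\tfrac\rho2,\quad
f=\tfrac12\xi^2\text{ near }\pm\rho,
\]
and $\xi\,\partial_\xi f>0$ for $\rho/2\le|\xi|\le\rho$. Outside the core, $f$ is Morse
and has no local minimum. This is possible because that part of $L$ is connected and has
nonempty boundary. For small $\epsilon>0$, put
\[
\Phi=2g+\epsilon f.
\]
Let $\wt L_\epsilon$ be the graph of $d\Phi$ over $L^\circ$, completed by $\wt L$ near
$\xi=0$. It is Hamiltonian isotopic to $\wt L$, and it meets $L$ at the critical points
of $\Phi$.

The function $2g+\epsilon\xi^2/2$ is even and strictly convex near $\pm\rho/2$, with
minima $\pm\xi_\epsilon$. So $\Phi$ is Morse, and its critical points are of two kinds.
\begin{itemize}
\item The \emph{low} points lie near $K$ and have $\Phi=O(\epsilon)$. They are the points
of $\{\pm\xi_\epsilon\}\times\Crit h$ and the critical points of $f$ outside the core.
Exactly two of them, $e_+$ and $e_-$, have index zero, and
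$\min\Phi=\Phi(e_+)=\Phi(e_-)\le\epsilon\rho^2/8$.
\item The \emph{high} points form $\{\xi_0\}\times\Crit h$. Exactly one of them, $y$, has
index one.
\end{itemize}
Since $2\max g<\rho^2<A$, we have $\max\Phi-\min\Phi<A$. By \eqref{chart}, the form
$\theta$ has primitives $h_0=\xi\eta/2+g$ on $L\cap N_0$ and
$h_1=\xi\eta/2-g-\epsilon f$ on $\wt L_\epsilon\cap N_0$. Both vanish near
$\partial N_0$, and $h_0-h_1=\Phi$ at intersection points.

Fix compatible almost complex structures on $M$ and $N$ that agree on the core. We take
them cylindrical on a collar of $\partial N_0$ and at infinity in $N$. Once $\epsilon$ is
chosen, we perturb them slightly, away from these cylindrical regions, to generic
families $J_t$ that still agree on the core. This suffices for regularity, since no
nonconstant strip, disk or sphere lies within those regions.

Give $L$ and $\wt L$ local systems with holonomies $(x,z,w)$ and $(x,\wt z,w)$, and
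choose an isomorphism $\iota$ between them over $L^\circ$. The spin structures are
already identified there. As in (F2), this turns $e_\pm$ into generators of the Floer
complex, which depend only on data in the core.

\subsection{Short strips}

\begin{defn}
A pair $(L_0,L_1)$ in $M$ or $N$ is \emph{standard} if:
\begin{itemize}
\item it agrees with $(L,\wt L_\epsilon)$ in the core;
\item $\Phi$ extends from the intersection points in the core to all of $L_0\cap L_1$,
with values in $[\Phi(e_\pm),\Phi(e_\pm)+A)$;
\item every strip from $p$ to $p'$ has area $\Phi(p')-\Phi(p)$ modulo $A$.
\end{itemize}
A strip is \emph{short} if its area equals $\Phi(p')-\Phi(p)$. We write $d_0$ for the
count of rigid short strips, without the weight $\mathsf T^{\,\mathrm{area}}$.
\end{defn}

\begin{lemma}\label{short}
Let $(L_0,L_1)$ be a standard pair.

\textup{(a)} If $d_0c=0$ for a nonzero combination $c$ of $e_+$ and $e_-$, then
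$W_{L_0}=W_{L_1}$.

\textup{(b)} A strip with both ends in the core is short if and only if it is contained
in the core.
\end{lemma}

\begin{proof}
(a) A strip from $e_\pm$ that is not short has area at least $A$. So $dc$ involves only
powers of $\mathsf T$ with exponent at least $A$. Rigid strips have positive area, so
$d^2c$ involves only exponents greater than $A$. Now apply (F1).

(b) A strip in the core is short by Stokes' theorem. Conversely, suppose that $u$ leaves
the core. Choose a regular value $r'$ of $r\circ u$ in the cylindrical collar, where
$h_0=h_1=0$. Orient $\Gamma=\{r\circ u=r'\}$ as part of the boundary of
$\{r\circ u\le r'\}$. Stokes' theorem gives
\[
\int_{\{r\circ u\le r'\}}u^*\omega=\Phi(p')-\Phi(p)+\int_\Gamma u^*\theta .
\]
The last integral is nonnegative, because $\lambda=-ds\circ J_t$ on the collar and
$s\circ u$ increases outward across $\Gamma$. The rest of the strip has positive area, so
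$u$ is not short.
\end{proof}

\begin{prop}\label{local}
For small $\epsilon$, the pair $(L,\wt L_\epsilon)$ is standard. The count of rigid
strips contained in the core sends $e_\pm$ to a multiple $a_\pm y$ of $y$, and
\[
d_0(e_++e_-)=(a_++a_-)\,y .
\]
\end{prop}

\begin{proof}
Write $|p|$ for the Morse index of $p$. Join two critical points $p,p'$ by a path in
$L^\circ$. The cotangent segments from $0$ to $d\Phi$ along this path form a topological
strip in $U$, of area $\Phi(p')-\Phi(p)$ and index $|p'|-|p|$. These are therefore the
differences of action and of degree in $U$. By Lemma \ref{monotone}, any strip $u$ from
$p$ to $p'$ in $M$ has
\[
\text{area }\ \Phi(p')-\Phi(p)+A\,j(u)\qquad\text{and}\qquad
\text{index }\ |p'|-|p|+2j(u).
\]
So the pair is standard, and a rigid short strip from $e_\pm$ ends at a point of index
one. That point is either $y$ or a low point.

A short strip from $e_\pm$ to a low point has area $O(\epsilon)$. By (F3), it lies in a
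small neighborhood $V$ of $K$. The same holds for the zero section and the graph of
$d\Phi$ in $T^*L$, where we use a generic extension of $J_t|_V$. Inside $V$ the two pairs
coincide, together with their spin structures and local systems. So (F2) shows that
$d_0(e_++e_-)$ has no component at any low point. Its component at $y$ is $a_++a_-$, by
Lemma \ref{short}(b).

Finally, the left and right parts of $V\cap N_0$ are disjoint. By Lemma \ref{short}(b), a
low point in the core therefore receives short strips from only one of $e_+$ and $e_-$.
That count must vanish by itself.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Determining the substitution}
Extend the arc $\gamma\cap D_\rho$ slightly along the real axis. Close it up through the
lower half-plane, outside $D_\rho$ and transversely to the rays from $0$, so that it
encloses area $A$. Let $T\subset N$ be the Lagrangian over this curve. The curve
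surrounds $0$, so by Lemma \ref{isotopy}, $T$ is Hamiltonian isotopic to a circle bundle
$\{r=\mathrm{const}\}\cap P$ over $L_Y$.

Let $\wt T$ be the surgery of $T$, obtained by replacing $\gamma$ with $\wt\gamma$. Let
$T'$ be defined like $T$, but closing up through the upper half-plane. The curves of
$\wt T$ and $T'$ do not surround $0$.

Extend the spin structure of $L\cap N_0$ over $T$ and $T'$. Give $\wt T$ the spin
structure of $\wt L$ in the core and that of $T$ outside. On $T$ we take $\zeta=-\ell$.
Then $\wt\zeta$ vanishes in $H_1(P)$, so $-\wt\zeta$ is the boundary of a disk on $\wt T$
lying in a fiber of $\pi_Y$.

\begin{prop}\label{model}
The Lagrangians $T,\wt T,T'$ are monotone in $N$, with Maslov two disks of area $A$. The
potential of $T'$ is a monomial up to sign. There are a sign $\delta$ and a polynomial
$F\in\Z[H_1(\Lambda)]$ such that
\[
W_T(x,z)=\delta\,F(x)/z,\qquad W_{\wt T}(x,\wt z)=\delta/\wt z .
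\]
If $k\ge2$, then $F=\pm W_\Lambda$.
\end{prop}

We prove this in \S\ref{sec:model}, and first deduce the theorem from it. Sections
\ref{sec:surgery} and \ref{sec:floer} now apply to $T\subset N$ just as they do to
$L\subset M$. We use the same $f$, $\epsilon$ and $J_t$ in the core for all the pairs
below, so the strips contained in the core are the same for all of them.

\begin{lemma}\label{nonzero}
If $F(x)\ne0$, then $a_+$ and $a_-$ are both nonzero.
\end{lemma}

\begin{proof}
Near $\partial N_0$, the Lagrangian $\wt L_\epsilon$ lies over the line
$\eta=\epsilon\xi$. Continuing it along this line gives an exact Lagrangian
$L_1\subset N$ that is conical at infinity. Its primitive $h_1$ extends by zero, and $h_0$
extends to a primitive $T\to\R/A\Z$.

Outside the core, $L_1$ meets $T$ in a single copy of $\Lambda$, on the left. There
$h_0-h_1$ is the area of a thin sector between the line and the negative real axis. This
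area is $O(\epsilon)$, and it is at least $\frac12\rho^2\arctan\epsilon>\Phi(e_\pm)$.
After a tiny Hamiltonian perturbation near that copy of $\Lambda$, the pair $(T,L_1)$ is
standard by Stokes' theorem, with $\Phi=h_0-h_1$.

A short strip from $e_+$ to a point outside the core would have area $O(\epsilon)$. Its
two ends lie near different components of the intersection at $\epsilon=0$, so (F3) rules
it out. Hence $d_0e_+=a_+y$, by Lemma \ref{short}(b) and Proposition \ref{local}. Since
$W_T\ne0=W_{L_1}$, Lemma \ref{short}(a) gives $a_+\neq0$.

For the pair $(T',L_1)$, the extra intersection is on the right. The same argument gives
$d_0e_-=a_-y$, and $a_-\ne0$ because $W_{T'}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $x$ with $F(x)\ne0$. The two handles in the core, glued along their ends, form a space
homotopy equivalent to $P$. The two local systems and $\iota$ define a local system on this
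space, with holonomy $x$ on $H_1(\Lambda)$ and $\kappa=\wt z/z$ along $\ell$. So the
vanishing of $a_++a_-$ depends only on $x$ and $\kappa$.

Multiply $\iota$ on the right half of the core by a scalar. This multiplies $a_+$ by that
scalar and leaves $a_-$ unchanged, since $e_-$ and $y$ lie on the left. By Lemma
\ref{nonzero}, there is therefore a value $\kappa\in\C^*$ for which $a_++a_-=0$.

Apply Proposition \ref{local} and Lemma \ref{short}(a), with this $\kappa$, to both $L$ and
$T$. For all $z$ and $w$ we obtain
\[
W_L(x,z,w)=W_{\wt L}(x,\kappa z,w),\qquad W_T(x,z)=W_{\wt T}(x,\kappa z).
\]
By Proposition \ref{model}, the second identity says that $\kappa=1/F(x)$. The first is
then the required formula. Switching the spin structure on the new handle changes the sign
of $\delta$, and hence that of $F$. This gives the last assertion.
\end{proof}

\subsection{Disks on the model Lagrangians}\label{sec:model}
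The next lemma keeps the relevant disks inside the symplectization. Its hypothesis is the
only place where $k\ge2$ is needed.

\begin{lemma}\label{depth}
Given $J_Y$, there is a constant $C$ with the following property. Let $J$ be cylindrical on
$\{s\ge s_1-C\}\subset N$. Let $u$ be a $J$-holomorphic disk with boundary in
$\{s\ge s_1\}$ and $\int_{\partial u}\lambda\le\frac12$. Then $u$ lies in
$\{s>s_1-C\}$.
\end{lemma}

\begin{proof}
There is a constant $C$ such that every loop in $Z$ whose projection to $Y$ has length $l$
satisfies
\begin{equation}\label{iso}
\operatorname{dist}\Big(\int\lambda,\ \Z\Big)\le C\,l^2 .
\end{equation}
Indeed, for small $l$ the projection bounds a disk of area $O(l^2)$, and $\int\lambda$
equals this area modulo $\Z$. For other $l$ the left side is at most $\frac12$. The
inequality extends to finite unions of loops, with $l$ the total length.

Put $\varphi=s\circ u$ and $v=\pi_Y\circ u$. Where $\varphi\ge s_1-C$, the map $v$ is
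holomorphic. So $v^*\omega_Y=e\,d\mathrm{vol}$, where $v$ scales lengths by $\sqrt e$. Let
$c\in(s_1-C,s_1)$ be a regular value attained by $\varphi$. Then
$\Gamma_c=\varphi^{-1}(c)$ is a union of interior circles, and
\[
I(c):=\int_{\Gamma_c}u^*\lambda=\int_{\Gamma_c}|\nabla\varphi|>0,\qquad
I(c)+\int_{\{\varphi\ge c\}}e=\int_{\partial u}\lambda\le\tfrac12 .
\]
In particular, $I(c)$ equals its own distance to $\Z$. By \eqref{iso} and the
Cauchy--Schwarz inequality,
\[
I(c)\le C\Big(\int_{\Gamma_c}\sqrt e\Big)^2
\le C\,I(c)\int_{\Gamma_c}\frac{e}{|\nabla\varphi|}.
\]
Hence $\int_{\Gamma_c}e/|\nabla\varphi|\ge1/C$. If $u$ reached the level $s_1-C$, the
coarea formula would give $\int_{\{s_1-C<\varphi<s_1\}}e\ge1$. This contradicts the bound
$\frac12$ above.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
\emph{Monotonicity.} Consider a disk whose boundary projects to $n$ counterclockwise turns
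around the curve. Its area is $nA$ by \eqref{forms}. If it lies in $S$, its Maslov index is
$2n$ by Lemma \ref{top}(b). In general, by Lemma \ref{top}(a), a multiple of the disk
differs from a disk in $S$ by a sphere in $N$. That sphere can be pushed into
$N_0\subset M$. It has zero area, and hence zero Chern number by the monotonicity of $L$. So
the index is always $2n$. The value $n=1$ occurs, for a lift of $\beta_0$ or for a disk in a
fiber. In particular, $zW_T$ is a Laurent polynomial in $x$ alone.

Choose $J_Y$ regular for Maslov two disks on $L_Y$. Choose $J$ as in Lemma \ref{depth}, with
the Lagrangians lying in $\{s\ge s_1\}$.

\emph{Curves not surrounding $0$.} A disk $u$ on $\wt T$ or $T'$ has
$\int_{\partial u}\lambda=0$. By Lemma \ref{depth}, it lies in the cylindrical region. Its
projection to $Y$ has zero area, so $u$ lies in a fiber. If $u$ has Maslov index two, then
$q\circ u$ is a Riemann map onto the inside of the curve. So exactly one such disk passes
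through each point of the Lagrangian.

Its linearized operator is an extension of the standard operator on a trivial bundle pair by
a rank one operator of Maslov index two. Both are surjective, so the disk is regular. This
computes $W_{T'}$ and $W_{\wt T}$, and defines $\delta$ and $F$.

\emph{The circle bundle, for $k\ge2$.} By Lemma \ref{isotopy}, we may take
$T=\{s=s_1\}\cap P$. A Maslov two disk $u$ has $\int_{\partial u}\lambda=1/k\le\frac12$, so
it lies in the cylindrical region. By \eqref{wind}, it projects to a Maslov two disk $v$ on
$L_Y$.

Conversely, given $v$, fix a smooth lift $\hat v$ to $Z$, and write a general lift to $S$ as
$(s,R_t\hat v)$ for real functions $s,t$ on the disk. The lift is holomorphic exactly when
$\bar\partial(s+it)$ equals a fixed $(0,1)$-form. The boundary condition is $s=s_1$. This
linear problem has a unique solution up to adding a constant to $t$. So the disks through a
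point of $T$ correspond bijectively to the disks through its image in $L_Y$.

The linearized operator of $u$ is an extension of that of $v$ by $\bar\partial$ on the
trivial pair $(\C,i\R)$. The latter is surjective, with kernel spanned by $R$. So $u$ is
regular. For the spin structure induced by the splitting $TT=\R R\oplus\pi_Y^*TL_Y$, the
boundary trivializations that define the orientations are direct sums. The signs of $u$ and
$v$ then agree up to a constant that depends only on the dimension.

If $v$ has class $\beta$, then $\partial u=\ell+c_\beta$, which has holonomy $x(c_\beta)/z$.
Passing to the chosen spin structure on $T$ introduces an overall sign and the factors
$(-1)^{\sigma(c_\beta)}$ already included in $W_\Lambda$. Thus $W_T=\pm W_\Lambda(x)/z$.
\end{proof}

\section{Applications and Counterexamples}

\subsection{Surgeries covered by the theorem}
Let $Z=S^{2n-1}$ bound a ball, with $n\ge2$. Every monotone $L_Y\subset\bP^{n-1}$ has
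$\mu=2n\,\omega_Y$, so (H1) and (H2) hold with $k=n$. This is the setting of disk surgery,
local higher mutation and cone surgery. It also includes Biran lifts from $\bP^{n-1}$ to
$\bP^n$, and in particular the lifted Vianna tori from which \cite{Cha24} builds exotic
tori. More generally, the theorem gives $F=W_\Lambda$ for Biran lifts from a divisor $Y$ in a
Fano manifold $M$ with $c_1(M)=(k+1)[Y]$ and $k\ge2$, under the remaining conditions of
Assumption \ref{ass}.

\subsection{The added hypotheses cannot be dropped}\label{sec:counter}
In each example below, $Y=S^2$, $L_Y$ is the equator, and $L$ is a torus over a closed curve.
All the assumptions of \cite[Theorem 3.7]{Cha24} hold, including the condition that $\gamma$
lies in the closed upper half-plane.

\begin{example}[$F\neq\pm W_\Lambda$ for $k=1$]
Let $Y$ be the diagonal in $M=S^2\times S^2$, where each factor has area $2$. Its complement
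is $\{r<2\}\subset T^*S^2$, and (H1) and (H2) hold with $k=1$. Let $L$ lie over a curve that
surrounds $0$ and encloses area $1$. For $r_-\ll r_+\ll1$, we can choose the curve so that
$L$ has a handle admitting a zero-area surgery.

The torus $L$ is Hamiltonian isotopic to the monotone Biran lift. By
\cite[Theorem 1.1]{OU} and \cite[\S3]{FOOO2}, in a suitable basis
\[
W_L=y_1+y_2+y_1^{-1}y_2^{-2}+2y_2^{-1}.
\]
The origin is interior to the Newton triangle, so the lowest power of $z$ in $W_L$ is
negative. Its coefficient comes from a vertex or an edge, so it is a monomial times $1$,
$1\pm x$ or $(1\pm x)^2$. But $W_\Lambda=\pm(1+x^2)$ divides none of these. Hence
$W_L(x,zW_\Lambda)$ is not a Laurent polynomial.
\end{example}

\begin{example}[Failure without (H2)]
Let $M$ be the blow-up of a large flat complex $2$-torus at a point, with exceptional sphere
of area $1$. Take $Z=S^3$ around this sphere, so that (H1) holds with $k=2$. Let $r_-$ be
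slightly larger than $1$, and let $r_+=5$. In the $q$-plane, the hole has area about
$\frac12$ and the upper half of the annulus has area about $1$.

Choose $\gamma$ with area $0.9$ above it. Close it up through the upper half-plane, just
outside the neck, so that it encloses area $1$. The resulting torus $L$ is monotone. It admits
a zero-area surgery because $0.9$ exceeds the area of the hole. The torus $\wt L$ is
Hamiltonian isotopic to $\{\pi|z_1|^2=\pi|z_2|^2=1\}$.

Use the integrable complex structure, lift disks to the universal cover, and blow down to
$\C^2$. On a disk with boundary on $L$, the function $z_1z_2$ has no zeros, by the argument
principle. So $z_1/z_2$ is constant, and $W_L=\pm z$ as in Proposition \ref{model}.

Disks on $\wt L$ are pairs of Blaschke products. Those of Maslov index two have degree
$(1,0)$ or $(0,1)$, or have degree $(1,1)$ and pass through the blown-up point. These are the
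three basic toric disks, which are regular and each count $\pm1$ \cite{CO}. So $W_{\wt L}$
has three terms, whereas $W_L(x,zW_\Lambda)$ has two.

This $M$ is monotone on $\pi_2$ but not on $H_2$. We do not know whether (H2) is needed when
$[\omega]$ is proportional to $c_1(M)$ in cohomology.
\end{example}

\begin{example}[Failure without (H1)]
Let $Y$ be a conic in $M=\bP^2$, where a line has area $3$. Its complement is
$\{r<\frac32\}\subset T^*\R\bP^2$. Maslov two disks on $L_Y$ have $\omega_Y$-area $2$, so the
holonomy is trivial, and \eqref{forms} holds with $k=1$. The monotone Biran lift lies at
$r=\frac12$, so its curve encloses area $\frac12$. As in the first example, it can be
isotoped to admit a zero-area surgery. The result bounds a fiber disk of Maslov index two and
area $\frac12$, while a line has Maslov index six and area $3$. So $BSP_0(L)$ is not
monotone, and the left side of the formula is undefined.
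\end{example}

\end{document}
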